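\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A(n,D,v_0)}

\title{Good coverings of Alexandrov spaces by engulfing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mitsuishi and Yamaguchi that an
Alexandrov space has arbitrarily fine coverings whose nonempty finite
intersections are convex, conical and strongly Lipschitz contractible, and that
the space is homotopy equivalent to the nerve of any such covering. Each
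intersection is contracted by a single gradient flow, and is identified with a
small ball by engulfing. We use neither a fibration theorem for semiconcave
functions nor the double of the space. The stability of the nerves in the
non-collapsing case also follows.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold can be covered by small convex balls, and the pattern of
their intersections determines its homotopy type (Weil \cite{We}). Coverings of
controlled size also lie behind finiteness theorems such as that of Grove and
Petersen \cite{GP}. In an Alexandrov space with curvature bounded below, small
balls need not be convex, but Perelman \cite{Pe2} constructed strictly concave
functions whose superlevel sets can replace them. Mitsuishi and Yamaguchi
\cite{MY2} showed that these sets give coverings of the following very regular
kind.

Let $M$ be a finite-dimensional Alexandrov space, possibly noncompact and
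possibly with boundary. An open set $\Omega\subset M$ is \emph{convex} if it
contains all minimal geodesics between its points. It is \emph{conical} at
$p\in\Omega$ if $(\Omega,p)$ is homeomorphic to the tangent cone $(T_pM,o)$. It
is \emph{strongly Lipschitz contractible} (SLC) to $p$ if there is a Lipschitz
map $H:\Omega\times[0,1]\to\Omega$ such that, for each $x$, we have $H(x,0)=x$,
$H(x,1)=p$, and the distance from $H(x,t)$ to $p$ is non-increasing in $t$. A
locally finite open covering is \emph{good} if all nonempty finite intersections
of its members are bounded, convex, and both conical at and SLC to one of their
points.

Our purpose is to give a simpler proof of the main theorem of \cite{MY2}.

\begin{theorem}[{\cite[Theorem 1.1]{MY2}}]\label{thm:main}
Let $M$ be an Alexandrov space.
\begin{enumerate}
\item Every open covering of $M$ is refined by a good covering.
\item The nerve of every good covering of $M$ is homotopy equivalent to $M$.
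\end{enumerate}
\end{theorem}

The same argument gives the accompanying stability theorem. Write $\cA$ for the
Gromov--Hausdorff space of compact $n$-dimensional Alexandrov spaces with
curvature $\ge-1$, diameter $\le D$ and volume $\ge v_0>0$.

\begin{theorem}[{\cite[Theorem 1.2]{MY2}}]\label{thm:stab}
For some $\e_0=\e_0(n,D,v_0)>0$, the space $\cA$ is covered by finitely many
$\e_0$-balls with the following property: all spaces in any one of these balls
have good coverings whose nerves are isomorphic to one finite complex.
\end{theorem}

The difficulty lies in the intersections. Each has the form $\{f>0\}$, where $f$
is a minimum of Perelman's functions, and it need not be small compared with the
scale at which $M$ looks like a cone at the maximum point $p$ of $f$.

In \cite{MY2}, the conical property is obtained by showing that $f$ is a bundle
map away from $p$. For this, Perelman's fibration theorem for semiconcave
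functions \cite{Pe3} is extended to spaces with boundary, by repeating its
inductive proof equivariantly on the double. The later account \cite{Fu} relies
on the same theorem. The recent work of Lebedeva \cite{Le} provides even
bi-Lipschitz product charts for concave functions, again by an induction of
Perelman's type and under a hypothesis on the double. The contraction in
\cite{MY2} is glued from several gradient flows, using a Lipschitz implicit
function lemma and the contractibility of small balls \cite{MY1}. Fujioka,
Mitsuishi and Yamaguchi \cite[Section 3]{FMY} later used a shorter scheme, in
which the flow of $f$ is followed by a second flow that crushes a small ball.

We replace these arguments by two observations.
\begin{itemize}
\item Taking one more minimum makes the maximum of $f$ sharp,
$f\le f(p)-c\,d_p$, without changing $\{f>0\}$. The gradient flow of the new
function is then itself the required contraction.
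\item There is no need to know that $f$ is a bundle map. The \emph{distance}
from each superlevel set of $f$ has no critical points in the rest of
$\{f>0\}$. Hence a small ball around $p$ can be stretched, in finitely many
steps, over any compact subset of $\{f>0\}$. This forces $\{f>0\}$ to be
homeomorphic to the ball.
\end{itemize}
Boundary points need no separate treatment in either step.

\begin{remark}
From Perelman's topological theory we use only the two classical facts in
Theorem \ref{thm:top}: small balls are conical, and a single distance function
without critical points is a bundle map. Both also underlie \cite{MY2}. No
result of \cite{MY1,MY2,FMY} is used. The auxiliary Theorems 1.4 and 1.5 of
\cite{MY2}, on general concave and semiconcave functions, are bypassed rather
than reproved. The passage from engulfing to a homeomorphism is the
monotone union argument of Brown \cite{Br}; see also Kwun \cite{Kw} for cones.
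\end{remark}

Section \ref{sec:prelim} lists the standard facts that we use. Section
\ref{sec:caps} carries out the two steps above. Theorems \ref{thm:main} and
\ref{thm:stab} are deduced in Sections \ref{sec:cover} and \ref{sec:stab}. For
completeness, Section \ref{sec:app} recalls the construction of Perelman's
concave function.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Our general references are \cite{BGP,AKP}. An Alexandrov space $M$ is a complete
geodesic space of finite dimension $n$ whose curvature is locally bounded below.
It is proper. We assume $n\ge1$, since the case of a point is trivial. Geodesics
are minimal and have unit speed. We write $|xy|$ for the distance, $d_K$ for the
distance function from a set or point $K$, and $U(p,r)$ and $B(p,r)$ for open
and closed balls.

The tangent cone $T_xM$ is the Euclidean cone over the space of directions
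$\Sigma_x$, and has nonnegative curvature. On it we put
$2\ip uv=|u|^2+|v|^2-|uv|^2$. If $K$ is compact and $x\notin K$, the directions
of geodesics from $x$ to its nearest points in $K$ form a compact set
$\Uparrow_x^K\subset\Sigma_x$. The first variation formula gives the
differential of $d_K$:
\begin{equation}\label{eq:var}
(d_K)'_x(v)=-\max_{\eta\in\Uparrow_x^K}\ip\eta v .
\end{equation}
We call $d_K$ \emph{regular} at $x$ if this is positive for some $v$.

\subsection{Concave functions and gradient flows}
A locally Lipschitz function on an open set is \emph{(strictly) concave} if it
is so along every geodesic in that set. As in \cite{AKP}, no condition on the
double is imposed.

Let $f>0$ be concave and $L$-Lipschitz on a convex open set $\Omega$, and let
$\{f\ge t\}$ be compact for all $t>0$. Since $f$ does not decrease along its
gradient curves, they remain in compact sets, and the gradient flow
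$\Phi_t:\Omega\to\Omega$ is defined for all $t\ge0$. It fixes maximum points of
$f$ and satisfies the standard estimates
\begin{gather}
|\Phi_s(x)\,\Phi_t(y)|\le|xy|+L|s-t|,\label{eq:lip}\\
\frac{d^+}{dt}\,|p\,\Phi_t(x)|\le-\frac{f(p)-f(\Phi_t(x))}{|p\,\Phi_t(x)|}
\qquad(p\in\Omega,\ p\ne\Phi_t(x)).\label{eq:approach}
\end{gather}
See \cite[Chapter 16]{AKP}, and also \cite[Sections 1.3 and 2.1]{Pt}.

\subsection{Results of Perelman}
The following statements hold with or without boundary.

\begin{theorem}[\cite{Pe1,Pe2}; see also \cite{Ka2}]\label{thm:top}\
\begin{enumerate}
\item For each $p\in M$ and all small $r>0$, the ball $U(p,r)$ is conical at $p$.
\item Let $K\subset M$ be compact, and let $d_K$ be regular on $\{0<d_K<R\}$.
Then this set is homeomorphic to a product $S\times(0,R)$, in such a way that
$d_K$ is the second coordinate.
\end{enumerate}
\end{theorem}

These are usually stated for a global curvature bound. We apply them only in
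the interior of a compact convex subset of $M$, which is an Alexandrov space
with such a bound.

\begin{theorem}[{\cite[3.6]{Pe2}, \cite[Section 4]{Ka1}}]\label{thm:concave}
For each $p\in M$ there are $r,A>0$ with $2Ar<1$, and finitely many points
$q_{\alpha\beta}\notin B(p,2r)$, such that the function
\begin{equation}\label{eq:g}
g(x)=\min_\alpha\sum_\beta\chi\bigl(|q_{\alpha\beta}x|-|q_{\alpha\beta}p|\bigr),
\qquad \chi(t)=t-At^2,
\end{equation}
has the following properties.
\begin{enumerate}
\item On $U(p,r)$, it is strictly concave and $g\le-d_p/2$. Also $g(p)=0$.
\item Suppose that $M^j\to M$ in $\cA$, and that points
$p^j,q^j_{\alpha\beta}\in M^j$ converge to $p,q_{\alpha\beta}$. Then for large
$j$ the function $g^j$ given by the same formula is strictly concave on
$U(p^j,r)$.
\end{enumerate}
\end{theorem}

Part (2) is needed only for Theorem \ref{thm:stab}.

\section{Contractibility and conical structure of caps}\label{sec:caps}

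Following \cite[Section 1.3]{Pt}, we say that $w\in T_xM$ \emph{supports} a
function $f$ at $x$ if $f'_x(v)\le-\ip wv$ for all $v\in T_xM$.

\begin{definition}
A \emph{cap} is a nonempty convex open set $\Omega\subset M$ that carries a
strictly concave Lipschitz function $f:\Omega\to(0,\infty)$ such that
$\{f\ge t\}$ is compact for all $t>0$ and $f$ has a supporting vector at every
point. We call $f$ a \emph{height function} of $\Omega$.
\end{definition}

The goal of this section is the following.

\begin{theorem}\label{thm:cap}
Every cap is bounded, and is both conical at and SLC to one of its points.
\end{theorem}

\subsection{Examples of caps}
If a minimum of finitely many functions is attained at $x$ by $f_1$, then any
vector supporting $f_1$ at $x$ also supports the minimum. Consequently,
\emph{a nonempty finite intersection of caps is a cap}: take the minimum of the
height functions.

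\begin{lemma}\label{lem:basic}
Let $g$ have the form \eqref{eq:g}, with $2Ar<1$ and
$q_{\alpha\beta}\notin U(p,r)$, and let it be strictly concave on $U(p,r)$. If
$\rho>0$ and $V=\{x\in U(p,r)\mid g(x)>-\rho\}$ lies in $U(p,r/2)$, then $V$ is
a cap with height function $g+\rho$.
\end{lemma}

\begin{proof}
Geodesics with ends in $U(p,r/2)$ stay in $U(p,r)$, so $V$ is convex. For $t>0$
the set $\{x\in V\mid g(x)+\rho\ge t\}$ is closed in $B(p,r/2)$, hence compact.

It remains to find a supporting vector at $x\in V$. Each summand in
\eqref{eq:g} has one, by \eqref{eq:var} and because $\chi'>0$ on $[-r,r]$.
Minima were treated above. For sums, let $m$ be a midpoint of $u,v\in T_xM$.
Nonnegative curvature gives
\[
2|mz|^2\ge|uz|^2+|vz|^2-\tfrac12|uv|^2\qquad(z\in T_xM),
\]
with equality for $z=o$ because $T_xM$ is a cone. Subtracting this equality, we
get $\ip{2m}z\le\ip uz+\ip vz$. So if $u$ and $v$ support two functions, then
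$2m$ supports their sum.
\end{proof}

The fact that distance functions have supporting vectors regardless of the
boundary goes back to \cite[2.2]{Pe2}; see the discussion in
\cite[Section 6]{DK}.

For the function of Theorem \ref{thm:concave} we have $V\subset U(p,2\rho)$. So
the lemma applies whenever $\rho\le r/4$, and gives arbitrarily small caps
containing $p$. We call them \emph{basic caps} at $p$.

\subsection{Sharpening the maximum}

\begin{lemma}[Sharpening lemma]\label{lem:sharp}
Every cap $\Omega$ has a height function $f$ such that, for some $p\in\Omega$
and $c>0$,
\begin{equation}\label{eq:sharp}
f(x)\le f(p)-c|px|\qquad\text{for all }x\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_0$ be any height function. By compactness and strict concavity it has a
unique maximum point $p$. Take a basic cap $V\subset\Omega$ at $p$. Its height
function $f_1$ satisfies $f_1\le f_1(p)-d_p/2$. By compactness there is
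$a\in(0,f_0(p))$ with $\{f_0\ge a\}\subset V$. Choose $\e>0$ with
$a+\e f_1(p)<f_0(p)$, and put
\[
f=\begin{cases}
\min\{f_0,\ a+\e f_1\}&\text{on }V,\\
f_0&\text{on }\{f_0<a\}.
\end{cases}
\]
These two open sets cover $\Omega$, and the formulas agree on their overlap.
Hence $f$ is strictly concave, has supporting vectors, and is Lipschitz on the
convex set $\Omega$. Since $0<f\le f_0$, it is a height function. Near $p$ we
have $f=a+\e f_1$, so \eqref{eq:sharp} holds there with $c=\e/2$. Concavity
along geodesics from $p$ extends it to all of $\Omega$.
\end{proof}

For the rest of this section, fix $\Omega,f,p,c$ as in Lemma \ref{lem:sharp}.
Using Theorem \ref{thm:top}(1), fix also a ball $U(p,r)\subset\Omega$ that is
conical at $p$.

\subsection{Engulfing compact sets}

\begin{lemma}[Engulfing lemma]\label{lem:engulf}
Let $0<a<b<r$, and let $C\subset\Omega$ be compact. There is a homeomorphism $h$
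of $\Omega$ that is the identity on $B(p,a)$ and satisfies
$h(U(p,b))\supset C$.
\end{lemma}

\begin{proof}
For $0<t\le f(p)$, consider the compact set $K_t=B(p,a)\cup\{f\ge t\}$.

We first show that $d_{K_t}$ is regular at each $x\in\Omega\setminus K_t$. A
shortest geodesic from $x$ to $K_t$ either ends in $\{f\ge t\}$, or is a
shortest geodesic to $B(p,a)$ and thus extends to a geodesic ending at $p$. In
both cases it leads to a point where $f\ge t>f(x)$. By concavity,
$f'_x(\eta)>0$ for every $\eta\in\Uparrow_x^{K_t}$. If $w$ supports $f$ at $x$,
then $\ip w\eta\le-f'_x(\eta)<0$ for all these $\eta$. By \eqref{eq:var},
$(d_{K_t})'_x(w)>0$.

Now choose $s\in(0,f(p))$ with $C\subset K_s$, and $\e>0$ with
$\{d_{K_s}\le3\e\}\subset\Omega$. Take numbers
$f(p)=t_0>t_1>\dots>t_k=s$ with $t_i-t_{i+1}\le c\e$, and write
$d_i=d_{K_{t_i}}$. If we move from a point of $\Omega$ along a geodesic towards
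$p$, then within distance $\e$ we either reach $p$ or, by concavity and
\eqref{eq:sharp}, increase $f$ by at least $c\e$. Therefore
\begin{equation}\label{eq:step}
K_{t_{i+1}}\subset\{d_i\le\e\}.
\end{equation}

Start with $W_0=U(p,b)$, which contains $K_{t_0}=B(p,a)$. Suppose that $i<k$ and
that $W_i\subset\Omega$ is an open set containing $K_{t_i}$. It contains
$\{d_i\le\delta\}$ for some $\delta\in(0,\e)$. The set $\{0<d_i<3\e\}$ lies in
$\Omega\setminus K_{t_i}$, so Theorem \ref{thm:top}(2) identifies it with
$S\times(0,3\e)$. Let $\theta$ be a homeomorphism of $(0,3\e)$ that is the
identity near both ends and sends $\delta$ to $\e$. Then $\id_S\times\theta$
extends by the identity to a homeomorphism $h_i$ of $\Omega$ that fixes
$K_{t_i}$ pointwise. The open set $W_{i+1}=h_i(W_i)$ contains $\{d_i\le\e\}$,
and hence $K_{t_{i+1}}$ by \eqref{eq:step}. Thus
$h=h_{k-1}\circ\dots\circ h_0$ is as required.
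\end{proof}

\subsection{Proof of Theorem \ref{thm:cap}}
Put $T=f(p)/c$. Since $f>0$, inequality \eqref{eq:sharp} gives $|px|<T$ on
$\Omega$, so $\Omega$ is bounded.

Let $\Phi$ be the gradient flow of $f$. By \eqref{eq:approach} and
\eqref{eq:sharp}, the distance $|p\,\Phi_t(x)|$ decreases at rate at least $c$
until the curve reaches $p$, where it stays. Hence $H(x,t)=\Phi_{tT/c}(x)$
contracts $\Omega$ to $p$ without increasing the distance to $p$, and $H$ is
Lipschitz by \eqref{eq:lip}. So $\Omega$ is SLC to $p$. (That such a uniform
rate would suffice is noted in \cite[Remark 3.6]{MY2}.)

Finally, take $0<r_1<r_2<\cdots$ with $r_j\to r$. We define homeomorphisms
$\psi_j$ of $\Omega$ by $\psi_1=\id$ and $\psi_{j+1}=\psi_j\circ h$, where $h$
is given by Lemma \ref{lem:engulf} for $a=r_j$, $b=r_{j+1}$ and
$C=\psi_j^{-1}(\{f\ge1/j\})$. Then
\[
\psi_{j+1}=\psi_j\ \text{ on }U(p,r_j),\qquad
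\psi_{j+1}(U(p,r_{j+1}))\supset\{f\ge1/j\}.
\]
By the first property there is a map $\psi:U(p,r)\to\Omega$ that equals $\psi_j$
on each $U(p,r_j)$. It is continuous, open and injective, and it fixes $p$. By
the second property it is onto. Thus
$(\Omega,p)\cong(U(p,r),p)\cong(T_pM,o)$. \qed

\section{Good coverings and their nerves}\label{sec:cover}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Fix $x_0\in M$. For each integer $k\ge0$, cover the compact set
$\{k\le d_{x_0}\le k+1\}$ by finitely many basic caps at points of that set,
each of diameter less than $1$ and contained in a member of the given covering.
Together these caps form a locally finite refinement. Its nonempty finite
intersections are caps, so it is good by Theorem \ref{thm:cap}.
\end{proof}

Part (2) is a case of the classical nerve theorem \cite[Corollary 4G.3]{Ha}. We
include a direct proof, since Lipschitz contractions allow one to write the
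homotopy in a single formula. The space $X$ below is the usual one
\cite[Section 4.G]{Ha}, and the last step follows \cite[Section 4]{MY2}.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\{U_i\}$ be any good covering. Its members are relatively compact, so its
nerve $\cN$ is locally finite. For a simplex $\sigma$ of $\cN$, let
$H_\sigma^t$, $0\le t\le1$, be a Lipschitz contraction of
$U_\sigma=\bigcap_{i\in\sigma}U_i$. Extend $H^0_\sigma$ to $M$ as the identity.
Since $H_\sigma^t$ moves points by at most $\mathrm{const}\cdot t$, the extended
map is continuous on $(U_\sigma\times[0,1])\cup(M\times\{0\})$.

For $y\in|\cN|$, let $y_i$ be its barycentric coordinates, and put
$\sigma(y)=\{i\mid y_i>0\}$. Let $\tau_\sigma(y)$ be its coordinates in the
barycentric subdivision, rescaled so that the largest equals $1$. The simplices
with $\tau_\sigma(y)>0$ form a chain
$\sigma_0\subset\dots\subset\sigma_k=\sigma(y)$, and
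$U_{\sigma_k}\subset\dots\subset U_{\sigma_0}$. So on
$X=\{(x,y)\in M\times|\cN|\mid x\in U_{\sigma(y)}\}$ we can define
\[
R_t(x,y)=H_{\sigma_0}^{t\tau_{\sigma_0}(y)}\circ\dots\circ
H_{\sigma_k}^{t\tau_{\sigma_k}(y)}(x)\in U_{\sigma_0}\qquad(0\le t\le1).
\]
When $y$ ranges over a closed simplex of the subdivision, we may use the chain
of all its vertices in this formula, as the additional factors are identities.
Hence $R$ is continuous. We have $R_0(x,y)=x$. For $t=1$ one of the factors is a
constant map, so $R_1(x,y)=G(y)$ depends only on $y$. The map $G:|\cN|\to M$ is
continuous, because the same $x$ can be used over a whole closed simplex.

Let $F=(F_i):M\to|\cN|$ be a partition of unity with $\{F_i>0\}=U_i$. Then
$R_t(x,F(x))$ is a homotopy from $\id_M$ to $G\circ F$.

For the other composition, put $y'=F(G(y))$. Since $G(y)\in U_{\sigma_0}$, we
have $y_iy'_i>0$ for $i\in\sigma_0$. The point $z$ with coordinates
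$z_i=y_iy_i'/\sum_ly_ly_l'$ depends continuously on $y$, and lies in both closed
simplices $\sigma(y)$ and $\sigma(y')$. Moving linearly from $y$ to $z$ and then
to $y'$ gives a homotopy from $\id_{|\cN|}$ to $F\circ G$.
\end{proof}

\section{Stability of the nerves}\label{sec:stab}

As in \cite[Section 5]{MY2}, we lift the functions and shrink the sets slightly.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $M\in\cA$. Cover it by finitely many basic caps $V_i$, with data
$p_i,r_i,g_i$ from Theorem \ref{thm:concave} and $\rho_i=r_i/8$. Let $\cN$ be
the nerve, and let $f_i$ equal $g_i+\rho_i$ on $V_i$ and $0$ elsewhere. For a
nonempty set $\sigma$ of indices, put $m_\sigma=\max_M\min_{i\in\sigma}f_i$.
This number is positive if $\sigma\in\cN$, and zero otherwise. Choose $\tau>0$
smaller than $\min_M\max_if_i$ and than all positive $m_\sigma$.

Suppose that $M^j\to M$ in $\cA$, and take $p_i^j,g_i^j$ as in Theorem
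\ref{thm:concave}(2). Let $j$ be large. Since $g_i^j\to g_i$ uniformly, we have
$g_i^j\le\rho_i-d_{p_i^j}/2$ on $U(p_i^j,r_i)$. So the part of this ball where
$g_i^j>-\rho_i$ lies in $U(p_i^j,r_i/2)$. Let $f_i^j$ equal $g_i^j+\rho_i$ on
that part and $0$ elsewhere. Then $f_i^j\to f_i$ uniformly. By the choice of
$\tau$, for large $j$ the sets $\{f_i^j>\tau\}$ cover $M^j$, and those with
$i\in\sigma$ have a common point exactly when $m_\sigma>0$. These sets are caps
by Lemma \ref{lem:basic}, so they form a good covering with nerve $\cN$.

As the sequence was arbitrary, $M$ has an open neighborhood in $\cA$ in which
every space has a good covering with nerve $\cN$. The space $\cA$ is compact
\cite{BGP}. So there is $\e_0>0$ such that every $\e_0$-ball lies in one of
these neighborhoods, and finitely many $\e_0$-balls cover $\cA$.
\end{proof}

\section{Appendix: Perelman's concave function}\label{sec:app}

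Since we used the explicit form \eqref{eq:g}, we recall the known argument
(\cite[3.6]{Pe2}, \cite[Section 4]{Ka1}, \cite[Section 7]{Pt}).

\begin{proof}[Proof of Theorem \ref{thm:concave}]
At an interior point $x$ of a geodesic, $\Sigma_x$ is a spherical suspension
whose poles are the two directions of the geodesic. Its equator $E$ has
curvature $\ge1$ and dimension $n-2$; it has at most two points if $n=2$, and is
empty if $n=1$. For $0<\delta<1$, at most $C\delta^{2-n}$ points of $E$ can be
pairwise more than $\delta$ apart, where $C=C(n)$. Put
$N=\lfloor C\delta^{2-n}\rfloor+1$. By the triangle inequality,
\begin{itemize}
\item[($*$)] among any $N$ directions at $x$ that are pairwise more than
$3\delta$ apart, one is more than $\delta$ away from $E$.
\end{itemize}

Cover $\Sigma_p$ by finitely many open balls $D_\alpha$ of radius $\pi/6$. Each
has positive $(n-1)$-dimensional measure, so it contains at least
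$\mathrm{const}\cdot\delta^{1-n}$ points pairwise more than $3\delta$ apart. Fix
$\delta$ so small that this number exceeds $C\delta^{2-n}$. Directions of
geodesics are dense, so we can choose points
$q_{\alpha1},\dots,q_{\alpha N}$ close to $p$, on geodesics with directions in
$D_\alpha$, such that the comparison angles satisfy
\begin{equation}\label{eq:sep}
\tilde\angle q_{\alpha\beta}\,x\,q_{\alpha\beta'}>3\delta\qquad(\beta\ne\beta')
\end{equation}
for $x=p$. Choose a small $r_0>0$ such that $|pq_{\alpha\beta}|>2r_0$ and
\eqref{eq:sep} holds on $B(p,r_0)$. Along geodesics in $U(p,r_0)$, the functions
$d_{q_{\alpha\beta}}$ have second derivative at most some $\lambda>0$, which
depends only on $r_0$ and the curvature bound. Choose $A>N\lambda/\sin^2\delta$,
and then $r\in(0,r_0)$ with $2Ar<1$.

Fix $\alpha$ and a geodesic $\gamma$ in $U(p,r)$, and put
$u_\beta(t)=|q_{\alpha\beta}\gamma(t)|-|q_{\alpha\beta}p|$. Then
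$0<1-2Au_\beta<2$. By \eqref{eq:sep}, angle comparison, ($*$) and
\eqref{eq:var}, we have $\sum_\beta(u_\beta')^2\ge\sin^2\delta$ almost
everywhere. Hence, as distributions,
\[
\Bigl(\sum_\beta\chi(u_\beta)\Bigr)''
=\sum_\beta(1-2Au_\beta)u_\beta''-2A\sum_\beta(u_\beta')^2
\le2N\lambda-2A\sin^2\delta<0.
\]
So each sum in \eqref{eq:g} is strictly concave, and so is their minimum $g$.
This computation used only $n$, the curvature bound, the inequalities
$|pq_{\alpha\beta}|>2r_0$, and \eqref{eq:sep} on $B(p,r_0)$. All of these
persist in $M^j$ for large $j$, which proves (2).

Finally, any $\xi\in\Sigma_p$ lies in some $D_\alpha$. By \eqref{eq:var}, every
term of the corresponding sum has derivative at most $-\cos(\pi/3)$ in the
direction $\xi$. All the sums vanish at $p$, so $g'_p(\xi)\le-1/2$. Concavity
now gives $g\le-d_p/2$ on $U(p,r)$.
\end{proof}

\end{document}
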